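\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{se}[prop]{}
\numberwithin{equation}{prop}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of Vollaard's theorem on the\\
supersingular locus for $\GU(1,2)$}
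\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vollaard proved that, at an inert prime $p$, the supersingular locus of the
Shimura variety for $\GU(1,2)$ is a local complete intersection made of
Fermat curves, with $p+1$ of them crossing at each superspecial point. We
give a short proof. A nilpotence argument on a one-dimensional vector space
finds the components. A single identity for first order deformations
identifies them with Fermat curves and gives their tangent directions. Both
steps work for $\GU(1,s)$.
\end{abstract}

\section*{Introduction}

The subject of this paper is the supersingular locus in the reduction of the
Shimura variety for $\GU(1,2)$ at an odd inert prime $p$. Its structure was
determined by Vollaard (\cite{Vo}, Thm.~3 and Thm.~4). Our aim is to prove
her theorem with as little machinery as possible.

We begin with the earlier work. In the Siegel case, the components of the
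supersingular locus are described by families of quotients of a superspecial
abelian variety (Moret-Bailly \cite{MB}, Li and Oort \cite{LO}). For
$\GU(1,s)$, B\"ultel and Wedhorn found the dimension of the locus
(\cite{BW}). Vollaard covered the geometric points of the Rapoport--Zink
space by sets indexed by vertex lattices. For $s=2$ she obtained the scheme
structure by writing down a display over an explicit singular curve and
gluing copies of this curve along a tree.

Vollaard and Wedhorn treat all $s$ in \cite{VW}. They define projective
subschemes by isogeny conditions and map them to Deligne--Lusztig varieties
by means of the Dieudonn\'e crystal. To show that these maps are isomorphisms
they use windows over imperfect fields. Their proof of the complete
intersection property uses the Ekedahl--Oort stratification. Li and Zhu
compute the tangent spaces of these subschemes by Grothendieck--Messing
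theory, taking the isomorphism of \cite{VW} as known (\cite{LZ}). Liu, Tian,
Xiao, Zhang and Zhu prove a version of the isomorphism by showing that the
moduli functor is smooth, determining its tangent sheaf, and comparing points
and tangent spaces (\cite{LTXZZ}, \S4.3). For $s=2$, de Shalit and Goren
study the locus as the divisor of a Hasse invariant, and they quote \cite{Vo}
for its components (\cite{dSG}).

\medskip
We now fix the moduli problem. Let $\F=\overline{\F}_p$ with $p\ne2$, and let
$n=s+1$. A \emph{unitary $p$-divisible group} over an $\F$-scheme $S$ is a
$p$-divisible group $X$ of height $2n$ with an action $\iota$ of $\Z_{p^2}$
and a principal polarization $\lambda_X$ whose Rosati involution induces the
conjugation of $\Z_{p^2}$. We require signature $(1,s)$. This means that
$\Z_{p^2}$ acts through $\Z_{p^2}\to\F$ on a summand of $\Lie X$ of rank $1$,
and through the conjugate map on a complement of rank $s$.

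Fix a supersingular such group $(\X,\iota,\lambda)$ over $\F$. The space $\N$
classifies unitary $p$-divisible groups $X$, with polarization taken up to
$\Z_p^\times$, together with a $\Z_{p^2}$-linear quasi-isogeny
$\rho\colon X\to\X_S$ such that locally $\rho^\vee\lambda\rho=c\lambda_X$
with $c\in\Q_p^\times$. It is a separated formal scheme, locally formally of
finite type over $\F$ (\cite{RZ}, Thm.~3.25 and Prop.~2.9). Let $\N_i$ be the
open and closed part where $v_p(c)=i$, that is, where $\rho$ has height $ni$.
A geometric point is \emph{superspecial} if its Dieudonn\'e module satisfies
$FM=VM$.

The isocrystal of $\X$ gives a hermitian space $C$ of dimension $n$ over
$\Q_{p^2}$. A \emph{vertex lattice} is a lattice $\Lambda\subset C$ with
$p\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. Its \emph{type} is the
length $l$ of $\Lambda/p\Lambda^\vee$, which turns out to be odd. For
$l=2d+1$ let $Y_l$ be the reduced closed subscheme
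\[
Y_l=\{U\mid U^\perp\subset U\}\subset\Grass_{d+1}(\F^l),
\]
where $U^\perp=\{x\mid\sum_jx_ju_j^p=0\text{ for all }u\in U\}$.

\begin{theorem}\label{A}
The space $\N_i$ is empty if $ni$ is odd and isomorphic to $\N_0$ otherwise.
To each vertex lattice $\Lambda$ of type $l$ belongs a closed subscheme
$\V(\Lambda)\cong Y_l$ of $\N_0^{red}$, and these subschemes cover
$\N_0^{red}$. Two of them meet if and only if $\Lambda\cap\Lambda'$ is a
vertex lattice, and then their common points are those of
$\V(\Lambda\cap\Lambda')$.
\end{theorem}

This is due to \cite{Vo} on points and to \cite{VW} for schemes. It leads
quickly to the main theorem. Let $\C\subset\mathbb{P}^2_\F$ be the Fermat
curve $x_0^{p+1}+x_1^{p+1}+x_2^{p+1}=0$.

\begin{theorem}[\cite{Vo}, Thm.~3]\label{B}
Let $s=2$.
\begin{enumerate}
\item[a)] The connected components of $\N^{red}$ are the $\N_i^{red}$ with
$i$ even. They are mutually isomorphic, and the incidence graph of each is a
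tree.
\item[b)] All irreducible components are isomorphic to $\C$. In particular
$\N^{red}$ has pure dimension $1$.
\item[c)] There are $p^3+1$ superspecial points on every irreducible
component and $p+1$ irreducible components through every superspecial point.
All other points are smooth.
\item[d)] Two distinct irreducible components have at most one common point.
Such a point is superspecial, and the intersection there is transversal.
\item[e)] The scheme $\N^{red}$ is locally a complete intersection.
\end{enumerate}
\end{theorem}

Now let $E$ be an imaginary quadratic field in which $p$ is inert. Let
$\mathbb{V}$ be a hermitian $E$-space of signature $(1,2)$ with a self-dual
lattice at $p$, and let $G=\GU(\mathbb{V})$. For a small compact open
subgroup $C^p\subset G(\A_f^p)$, let $\M$ be Kottwitz's moduli scheme of
abelian threefolds for these data (\cite{Ko}, \S5). Let $\M^{ss}$ be the
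supersingular locus of $\M\otimes\F$ with its reduced structure.

\begin{theorem}[\cite{Vo}, Thm.~4]\label{C}
If $C^p$ is small enough, then $\M^{ss}$ is Zariski locally isomorphic to
$\N^{red}$, and statements b) to e) of Theorem~\ref{B} hold for $\M^{ss}$.
It suffices that $C^p$ lie in a principal congruence subgroup of level
$m>12p^2$ with $m$ prime to $p$.
\end{theorem}

Let $J=\GU(C)$, and let $J^0$ be the subgroup of elements with unit
multiplier. Let $K_1$ and $K_3$ be the stabilizers in $J$ of vertex lattices
of types $1$ and $3$. The group $I(\Q)$ is defined in \ref{unif}.

\begin{corollary}[\cite{Vo}, Cor.~5]\label{D}
The irreducible components, the superspecial points and the connected
components of $\M^{ss}$ are in bijection with the finite sets
\[
I(\Q)\backslash\bigl(J/K\times G(\A_f^p)/C^p\bigr)
\]
for $K=K_3$, $K=K_1$ and $K=J^0$ respectively. Moreover $J/J^0\cong\Z$.
\end{corollary}

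The proof of Theorem~\ref{B} differs from the earlier ones in three places.

First, the covering of $\N_0$ rests on the ``crucial lemma'' of \cite{Vo},
which is proved there by an index analysis of sums and intersections of
Frobenius translates of a lattice. We deduce it from the fact that a
nilpotent semilinear endomorphism of a line is zero (Lem.~\ref{cover}).

Second, we embed $\V(\Lambda)$ in a Grassmannian by taking the kernel of the
differential of an isogeny. To first order this kernel maps onto the Hodge
line of the deformation; this is the identity \eqref{key}. It shows both that
the map is an embedding and that the components are transversal. We do not
need to construct a display or a window, to lift a $p$-divisible group, or to
prove a moduli functor smooth. Of Grothendieck--Messing theory we use only
the uniqueness half, and only over $\F[\eps]$.

Third, the complete intersection property needs no local equations, because a
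reduced curve of embedding dimension at most $2$ is a divisor in a smooth
surface.

Several ingredients are borrowed. The lattice description of the points and
the varieties $Y_l$ are from \cite{Vo}, and the projective subschemes
$\V(\Lambda)$ are from \cite{VW}. Testing a map on points and tangent vectors
is the method of \cite{LTXZZ}, and the tangent directions in
Theorem~\ref{embed} agree with those of \cite{LZ}. Parametrizing isogenies by
Lie algebras of kernels goes back to \cite{MB}. The first of the operators in
Lemma~\ref{cover} is the Hasse invariant $V^2$ used in \cite{dSG}. No result
of these papers is assumed. We do not reprove their finer results, such as
the form of the completed local rings or the complete intersection property
for larger $s$.

\medskip
Section~\ref{s1} sets up the Dieudonn\'e theory. Sections~\ref{s2}
and~\ref{s3} prove Theorem~\ref{A}, and Section~\ref{s4} proves
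Theorem~\ref{B}. In Section~\ref{s5} we pass to $\M^{ss}$. Section~\ref{s6}
is not needed for any of this. It recovers the remaining statements for
$\GU(1,s)$ in \cite{Vo}, Thm.~1 and Thm.~2.

\section{Dieudonn\'e lattices and their deformations}\label{s1}

\begin{se}
Schemes are over $\F$, and $k$ denotes any algebraically closed extension of
$\F$. Let $W=W(k)$, with Frobenius $\sigma$. For lattices $A,A'$ in one
vector space, $[A:A']$ is the length of $A/(A\cap A')$ minus that of
$A'/(A\cap A')$.

Let $(N,F,V)$ be the covariant isocrystal of $\X_k$. The action $\iota$ gives
a grading $N=N_0\oplus N_1$ for which $F$ and $V$ have degree $1$. The
polarization gives a perfect alternating form with
$\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma$, for which $N_0$ and $N_1$
are totally isotropic. By Dieudonn\'e theory, $\N_i(k)$ is the set of graded
lattices $M=M_0\oplus M_1$, stable under $F$ and $V$, with $M=p^iM^\perp$ and
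$[M_1:VM_0]=s$. The Lie algebra of the corresponding group is $M/VM$.
\end{se}

\begin{se}\label{herm}
Put $\tau=V^{-1}F=pV^{-2}$. Since $\X$ is supersingular, $\tau$ has slope
zero. So $C=N_0^\tau$ is a $\Q_{p^2}$-structure on $N_0$, independent of $k$,
and the lattices $A\subset N_0$ with $\tau A=A$ are the
$\Lambda_k=\Lambda\otimes W$ for lattices $\Lambda\subset C$. Every lattice
$A$ lies in such a lattice, and $[A:\tau A]=0$.

Choose $\delta\in\Z_{p^2}^\times$ with $\delta^\sigma=-\delta$, and define
$\{x,y\}=\delta\langle x,Fy\rangle$ on $N_0$. Then
$\{x,y\}=\{y,\tau^{-1}x\}^\sigma$, so the form is hermitian on $C$. The dual
lattices $A^\vee=\{y\mid\{y,A\}\subset W\}$ satisfy
\[
(A^\vee)^\vee=\tau A,\qquad \tau(A^\vee)=(\tau A)^\vee .
\]
Recall that a hermitian space over $\Q_{p^2}$ is determined by its dimension
and the parity of the valuation of its discriminant. Every lattice in it has
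an orthogonal basis $(e_j)$ in which the $\{e_j,e_j\}$ are powers of $p$
(\cite{Ja}).

A similitude of $C$ extends uniquely to an automorphism of $N$ commuting with
$F$. This identifies $J=\GU(C)$ with the group of self-quasi-isogenies of
$\X$ that respect $\iota$ and $\Q_p^\times\lambda$. An element whose
multiplier has valuation $j$ maps $\N_i$ isomorphically onto $\N_{i+j}$.
\end{se}

\begin{prop}\label{points}
\begin{enumerate}
\item[a)] The map $M\mapsto A=M_0$ identifies $\N_0(k)$ with the set of
lattices $A\subset N_0$ such that
\[
pA^\vee\subset A\subset A^\vee,\qquad [A:pA^\vee]=1 .
\]
One has $M=A\oplus VA^\vee$ and $pA^\vee\subset\tau A$. The point is
superspecial if and only if $\tau A=A$.
\item[b)] The space $\N_i$ is empty if $ni$ is odd and isomorphic to $\N_0$
otherwise. Every vertex lattice has odd type.
\end{enumerate}
\end{prop}

\begin{proof}
The dual of $A$ in $N_1$ under $\langle\cdot,\cdot\rangle$ is $VA^\vee$.
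Hence $M=p^iM^\perp$ means $M_1=p^iVA^\vee$, and then the signature condition
reads $[A^\vee:A]=s+ni$.

Let $i=0$. The conditions $VM_0\subset M_1$ and $FM_1\subset M_0$ say that
$A\subset A^\vee$ and $pA^\vee\subset A$. Their duals are
$\tau A\subset A^\vee$ and $pA^\vee\subset\tau A$, which say that
$FM_0\subset M_1$ and $VM_1\subset M_0$. Finally, $FM=VM$ means $\tau M=M$,
that is, $\tau A=A$. This proves a).

Passing to a sublattice of index $j$ increases $[A^\vee:A]$ by $2j$. So the
parity of $[A^\vee:A]$ is the same for all lattices, and the point $\X$ of
$\N_0$ shows that it is the parity of $s$. Thus $ni$ is even if $\N_i$ is
nonempty, and the type $n-[\Lambda^\vee:\Lambda]$ of a vertex lattice is odd.
The element $p\in J$ shifts $i$ by $2$. If $n$ is even, the forms
$\{\cdot,\cdot\}$ and $p\{\cdot,\cdot\}$ are isomorphic, so some element of
$J$ shifts $i$ by $1$.
\end{proof}

\begin{se}\label{GM}
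We use Grothendieck--Messing theory for the dual numbers
$\F[\eps]\to\F$ with trivial divided powers (\cite{Me}, Ch.~V, Thm.~1.6). Let
$X$ be a $p$-divisible group over $\F$ with Dieudonn\'e module $M$, and write
$\overline M=M/pM$. A deformation $X_\eps$ of $X$ is determined by its Hodge
filtration. This is a direct summand $\Fil\subset\overline M[\eps]$ that
lifts $VM/pM$, and $\Lie X_\eps=\overline M[\eps]/\Fil$. If a homomorphism
lifts to given deformations, then the differential of the lift is induced by
the $\eps$-linear extension of the original map on Dieudonn\'e modules
modulo $p$.

Let $x\in\N_0(\F)$ correspond to $A$. The degree $1$ part of $VM/pM$ is the
line
\[
\omega=VA/pM_1\subset\overline M_1 .
\]
For a tangent vector $v$ at $x$, the Hodge filtration is graded and is its
own annihilator. It is therefore determined by its degree $1$ part
$\omega_v\subset\overline M_1[\eps]$, which lifts $\omega$. Since
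quasi-isogenies lift uniquely, $\omega_v$ determines $v$. So
$v\mapsto\omega_v$ is a linear injection
\begin{equation}\label{KS}
T_x\N_0\hookrightarrow\Hom(\omega,\overline M_1/\omega)
=\Hom(\omega,VA^\vee/VA)
\end{equation}
into a space of dimension $s$.
\end{se}

\section{The points of $\N_0$ for $\GU(1,s)$}\label{s2}

From now on we identify points of $\N_0(k)$ with lattices $A$.

\begin{lem}\label{cover}
Let $A\in\N_0(k)$. The smallest $\tau$-stable lattice containing $A$ is
$\Lambda(A)_k$ for a vertex lattice $\Lambda(A)$.
\end{lem}

\begin{proof}
Put $B=pA^\vee$, so that $B\subset A\cap\tau A$ and $A/B$ is a line over $k$.
We show by induction that $p\tau^{-j}A\subset B$ for all $j\ge0$. This holds
for $j=0$. Assume it for $j$, and let $u=p\tau^{-j-1}$. Then
\[
uA\subset\tau^{-1}B\subset A,\qquad uB\subset u\tau A=p\tau^{-j}A\subset B .
\]
So $u$ acts semilinearly on the line $A/B$. The action is nilpotent, because
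$A$ lies in a $\tau$-stable lattice and hence $u^rA\subset B$ for large $r$.
Therefore it is zero, which means $uA\subset B$.

It follows that $T=\sum_{j\ge0}\tau^{-j}A$ is a lattice contained in
$A^\vee$. From $\tau^{-1}T\subset T$ and $[T:\tau^{-1}T]=0$ we get
$\tau T=T$. Hence $T\subset(\tau^{-j}A)^\vee$ for all $j$, that is,
$T\subset T^\vee$. Also $pT^\vee\subset pA^\vee\subset A\subset T$.
\end{proof}

\begin{se}\label{basis}
Let $\Lambda$ be a vertex lattice of type $l=2d+1$, and put
\[
\V(\Lambda)(k)=\{A\in\N_0(k)\mid A\subset\Lambda_k\}
=\{A\in\N_0(k)\mid\Lambda(A)\subset\Lambda\}.
\]
By Lemma~\ref{cover} these sets cover $\N_0(k)$. Every $A\in\V(\Lambda)(k)$
satisfies
\begin{equation}\label{chain}
p\Lambda_k^\vee\subset pA^\vee\subset A\subset\Lambda_k
\subset\Lambda_k^\vee\subset A^\vee .
\end{equation}
Choose an orthogonal basis of $\Lambda$ with $\{e_j,e_j\}=1$ for $j\le l$ and
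$\{e_j,e_j\}=p$ for $j>l$. Then $e_1,\dots,e_l$ identify
$\Lambda_k/p\Lambda_k^\vee$ with $k^l$, and the induced form is
$\sum x_jy_j^p$.
\end{se}

\begin{lem}\label{bij}
The map $A\mapsto U=A/p\Lambda_k^\vee$ is a bijection from $\V(\Lambda)(k)$
to $Y_l(k)$. In particular $\V(\Lambda)(k)$ is nonempty, and its elements
satisfy $[\Lambda_k:A]=d$.
\end{lem}

\begin{proof}
Any lattice $A$ between $p\Lambda_k^\vee$ and $\Lambda_k$ satisfies
$A\subset A^\vee$ and $pA^\vee/p\Lambda_k^\vee=U^\perp$. So $A$ is a point of
$\N_0$ if and only if $U^\perp$ is a hyperplane in $U$. As
$\dim U+\dim U^\perp=l$, this means $U\in Y_l(k)$. The orthogonal complement
of a maximal totally isotropic subspace of $\F_{p^2}^l$ is a point of $Y_l$.
\end{proof}

\section{The subschemes $\V(\Lambda)$ for $\GU(1,s)$}\label{s3}

\begin{se}
Fix $\Lambda$ and its basis as in \ref{basis}, and consider the lattice
\[
L=L_0\oplus L_1=p\Lambda_\F^\vee\oplus V\Lambda_\F^\vee .
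\]
We have $FL_0=VL_0=pL_1$ and $FL_1=VL_1=L_0$. So $L$ is the Dieudonn\'e
module of a $p$-divisible group $X_\Lambda$ over $\F$ with a quasi-isogeny
$\rho_\Lambda\colon X_\Lambda\to\X$, and
$\Lie X_\Lambda=\overline L_1=L_1/pL_1$.
\end{se}

\begin{prop}\label{proj}
The sets $\V(\Lambda)(k)$ are the $k$-points of a reduced closed subscheme
$\V(\Lambda)\subset\N_0^{red}$, which is projective over $\F$. Over
$\V(\Lambda)$, the quasi-isogeny
$\varphi=\rho^{-1}\rho_\Lambda\colon X_\Lambda\to X$ is an isogeny.
\end{prop}

\begin{proof}
The finite locally free subgroup schemes $H\subset X_\Lambda[p]$ of order
$p^l$ are parametrized by a projective scheme, closed in a Grassmannian of
the affine algebra of $X_\Lambda[p]$. Over it let
$\varphi\colon X_\Lambda\to X=X_\Lambda/H$ be the quotient map, and put
$\rho=\rho_\Lambda\varphi^{-1}$.

The locus where a given quasi-isogeny is an isogeny is closed (\cite{RZ},
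Prop.~2.9). Hence so is the locus where $\rho^\vee\lambda\rho$ and
$\rho^{-1}\iota(\delta)\rho$ are isomorphisms. There
$\Z_{p^2}=\Z_p[\delta]$ acts on $X$, and the signature is locally constant.
Let $Z$ be the part of signature $(1,s)$, with its reduced structure. The
pair $(X,\rho)$ defines a morphism $Z\to\N_0^{red}$. It is proper, and it is
a monomorphism because $H=\ker(\rho^{-1}\rho_\Lambda)$. So it is a closed
immersion.

The $k$-points of $Z$ are the $M=A\oplus VA^\vee$ in $\N_0(k)$ with
$L_k\subset M\subset p^{-1}L_k$ and $[M:L_k]=l$. The first inclusion gives
$\Lambda_k^\vee\subset A^\vee$, hence $A\subset\Lambda_k$. Conversely, if
$A\subset\Lambda_k$, then both inclusions follow from \eqref{chain}, and
$[M:L_k]=(d+1)+d=l$.
\end{proof}

\begin{thm}\label{embed}
The kernel of $d\varphi\colon\Lie X_\Lambda\otimes\mathcal{O}\to\Lie X$
defines an isomorphism $\V(\Lambda)\to Y_l$. If $x\in\V(\Lambda)(\F)$
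corresponds to $A$, then under \eqref{KS}
\[
T_x\V(\Lambda)\subset\Hom(\omega,V\Lambda_\F/VA).
\]
\end{thm}

\begin{proof}
At the point $A$, the differential $d\varphi$ is the natural map
$L_1/pL_1\to M_1/VA$. Its kernel is $VA/pL_1$, of dimension $d+1$. Since
$\V(\Lambda)$ is reduced and the rank is constant, the kernel of $d\varphi$
is a subbundle $\mathcal{K}$. Its fibres lie in $V\Lambda_\F/pL_1$, which we
identify with $\F^l$ by the basis $Ve_1,\dots,Ve_l$. We obtain a morphism
\[
f\colon\V(\Lambda)\to\Grass_{d+1}(\F^l).
\]
As $V$ is $\sigma^{-1}$-linear, $f(A)$ arises from the subspace $U$ of
Lemma~\ref{bij} by taking $p$-th roots of coordinates. This operation
permutes $Y_l(\F)$. So $f$ is injective on $\F$-points, with image $Y_l(\F)$.

Let $v\in T_x\V(\Lambda)$, and let $\mathcal{K}_v\subset\overline L_1[\eps]$
be the pullback of $\mathcal{K}$ along $v$. Let
$\psi\colon\overline L_1[\eps]\to\overline M_1[\eps]$ be the map induced by
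$L_1\subset M_1$; it does not depend on $v$. By \ref{GM}, the differential of
$\varphi$ over $\F[\eps]$ is $\psi$ followed by the projection to
$\overline M_1[\eps]/\omega_v$. Hence $\psi(\mathcal{K}_v)\subset\omega_v$.
Modulo $\eps$, the map $\mathcal{K}_v\to\omega_v$ is the surjection
$VA/pL_1\to VA/pM_1$. Nakayama's lemma gives
\begin{equation}\label{key}
\omega_v=\psi(\mathcal{K}_v).
\end{equation}
Thus $\mathcal{K}_v$ determines $v$, so $f$ is injective on tangent spaces. A
proper morphism that is injective on closed points and on tangent spaces is a
closed immersion. The image of $f$ is reduced and has the same points as
$Y_l$, so it equals $Y_l$.

Finally, $\mathcal{K}_v\subset(V\Lambda_\F/pL_1)[\eps]$. By \eqref{key} we get
$\omega_v\subset(V\Lambda_\F/pM_1)[\eps]$, which is the second assertion.
\end{proof}

\begin{se}
\emph{Proof of Theorem~\ref{A}.}
The first assertion is Proposition~\ref{points}. The subschemes
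$\V(\Lambda)\cong Y_l$ cover $\N_0(k)$ for every $k$, so they cover the
scheme $\N_0^{red}$, including its non-closed points. A point $A$ lies on
both $\V(\Lambda)$ and $\V(\Lambda')$ if and only if
$\Lambda(A)\subset\Lambda\cap\Lambda'$. In that case $\Lambda\cap\Lambda'$
lies between two vertex lattices and so is itself a vertex lattice.
Conversely, if it is a vertex lattice, then $\V(\Lambda\cap\Lambda')$ is
nonempty by Lemma~\ref{bij}.\qed
\end{se}

\section{The structure of $\N^{red}$ for $\GU(1,2)$}\label{s4}

\begin{se}\label{three}
Let $n=3$. A vertex lattice has type $1$ or $3$. The lattices $P$ of type $1$
correspond to the superspecial points $P_k$ of $\N_0$. The lattices $\Lambda$
of type $3$ are the self-dual ones.

For the plane $U=\{x\mid\sum a_jx_j=0\}$ in $k^3$, the line $U^\perp$ is
spanned by $(a_j^p)_j$. So $U^\perp\subset U$ means $\sum a_j^{p+1}=0$.
Hence $\V(\Lambda)\cong Y_3\cong\C$ for every self-dual $\Lambda$.
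\end{se}

The next lemma is the classical description of the Bruhat--Tits tree of
$\SU(C)$. We include a proof.

\begin{lem}\label{tree}
Join a lattice $P$ of type $1$ to a lattice $\Lambda$ of type $3$ if
$P\subset\Lambda$. The resulting graph is a tree in which each $P$ has $p+1$
neighbours and each $\Lambda$ has $p^3+1$.
\end{lem}

\begin{proof}
The neighbours of $P$ correspond to the isotropic lines $\Lambda/P$ in the
plane $P^\vee/P$ with the form $p\{\cdot,\cdot\}$. The neighbours of $\Lambda$
correspond to the isotropic lines $P^\vee/\Lambda$ in the three-dimensional
space $p^{-1}\Lambda/\Lambda$ with the form $p^2\{\cdot,\cdot\}$. These
nondegenerate hermitian spaces over $\F_{p^2}$ have $p+1$ and $p^3+1$
isotropic lines respectively, and no totally isotropic planes.

Fix a self-dual $\Lambda_0$, and give a vertex $Q$ the height
$[Q+\Lambda_0:Q\cap\Lambda_0]$. Along an edge $P\subset\Lambda$, exactly one
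of the inclusions $P\cap\Lambda_0\subset\Lambda\cap\Lambda_0$ and
$P+\Lambda_0\subset\Lambda+\Lambda_0$ is strict, and it has index $1$. So the
height changes by one. The vertex $\Lambda$ is the lower one if
$\Lambda\subset P+\Lambda_0$. The vertex $P$ is the lower one if
$\Lambda\cap\Lambda_0\subset P$, that is, if $P^\vee\subset\Lambda+\Lambda_0$.

Thus the lower neighbours of $P$ correspond to the isotropic lines in the
image of $P^\vee\cap\Lambda_0$ in $P^\vee/P$. Those of $\Lambda$ correspond
to the isotropic lines in the image of $p^{-1}\Lambda\cap\Lambda_0$ in
$p^{-1}\Lambda/\Lambda$. Both images are totally isotropic, since the form is
integral on $\Lambda_0$. The second is nonzero if $\Lambda\ne\Lambda_0$. If
the first were zero, then dualizing $P^\vee\cap\Lambda_0\subset P$ would give
$P^\vee\subset P+\Lambda_0$, and hence the contradiction
$P^\vee=P+(P^\vee\cap\Lambda_0)=P$.

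So every vertex other than $\Lambda_0$ has exactly one lower neighbour.
Descending from any vertex leads to $\Lambda_0$. There is no cycle, since its
highest vertex would have two lower neighbours.
\end{proof}

\begin{se}
\emph{Proof of Theorem~\ref{B}.}
By Proposition~\ref{points} it suffices to treat $\N_0^{red}$. Every lattice
of type $1$ lies in a self-dual one, so by Theorem~\ref{A} the curves
$\V(\Lambda)\cong\C$ with $\Lambda$ self-dual cover $\N_0^{red}$. If
$\Lambda\ne\Lambda'$, a common point $A$ of $\V(\Lambda)$ and $\V(\Lambda')$
has index $1$ in both $\Lambda_k$ and $\Lambda'_k$. So it equals
$(\Lambda\cap\Lambda')_k$; it is unique and superspecial.

The generic point of any irreducible component lies on one of the closed
irreducible curves $\V(\Lambda)$. These curves are therefore exactly the
irreducible components, which proves b). Lemma~\ref{tree} gives a) and the
numbers in c). A point that is not superspecial lies on only one component,
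so it is smooth.

Let $x$ be a superspecial point with lattice $A$. By Theorem~\ref{embed}, the
tangent line at $x$ of a component $\V(\Lambda)$ through $x$ is
$\Hom(\omega,V\Lambda_\F/VA)$. This line determines $\Lambda$. So distinct
components have distinct tangent lines, which completes d).

By \eqref{KS}, the tangent space of $\N_0^{red}$ at any closed point has
dimension at most $2$. A neighbourhood of the point is therefore a closed
subscheme of a smooth surface. Being reduced and of pure dimension $1$, it is
a Cartier divisor in that surface. This proves e).\qed
\end{se}

\section{The supersingular locus of $\M$ for $\GU(1,2)$}\label{s5}

\begin{se}\label{unif}
Choose a point of $\M^{ss}(\F)$, which is nonempty by \cite{BW}, Lem.~5.2.
Let $\mathcal{A}$ be its abelian variety and $\dagger$ the Rosati involution,
and take $\X=\mathcal{A}[p^\infty]$. Let $I(\Q)$ be the group of $E$-linear
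self-quasi-isogenies $\gamma$ of $\mathcal{A}$ with
$\gamma^\dagger\gamma\in\Q^\times$. It embeds in $J$, and through the level
structure it embeds in $G(\A_f^p)$.

The group $G$ satisfies the Hasse principle (\cite{Ko}, \S7). The
uniformization theorem (\cite{RZ}, Thm.~6.30) therefore gives
\begin{equation}\label{RZ}
\M^{ss}\cong I(\Q)\backslash\bigl(\N^{red}\times G(\A_f^p)/C^p\bigr)
=\coprod_g\Gamma_g\backslash\N^{red}.
\end{equation}
Here $g$ runs through representatives of the finite set
$I(\Q)\backslash G(\A_f^p)/C^p$, and $\Gamma_g=I(\Q)\cap gC^pg^{-1}$.

We assume that $C^p$ stabilizes a lattice in $\mathbb{V}\otimes\A_f^p$ and
acts trivially on it modulo $m$, where $m>12p^2$ is prime to $p$. The same
then holds for each $gC^pg^{-1}$. The next lemma is a variant of Serre's
rigidity lemma for level structures.
\end{se}

\begin{lem}\label{far}
Let $\gamma\in\Gamma_g$, and let $Z$ be an irreducible component of
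$\N^{red}$. If some irreducible component meets both $Z$ and $\gamma Z$, then
$\gamma=1$. This applies in particular if $Z$ meets $\gamma Z$.
\end{lem}

\begin{proof}
Translating by a power of the central element $p\in J$, we may assume that
$Z=\V(\Lambda)\subset\N_0$. Then $\gamma$ preserves $\N_0$, so the positive
rational number $\gamma^\dagger\gamma$ is a unit at $p$. It is a unit at all
other primes because $\gamma$ lies in the compact group $gC^pg^{-1}$. Hence
$\gamma^\dagger\gamma=1$.

If $\V(\Lambda)$ meets $\V(\Lambda')$, then $p\Lambda'\subset\Lambda$.
Applying this twice gives $p^2\gamma\Lambda\subset\Lambda$, so $p^2\gamma$
preserves the lattice $L\subset N$. The trace $t=\Tr(\gamma)\in\Q$ can be
computed on $N$ or on any rational $\ell$-adic Tate module with $\ell\ne p$
(\cite{Mu}, \S19; \cite{De}, Ch.~V). Thus $p^2t\in\Z_p$, and
$6-t\in m\Z_\ell$ for all $\ell\ne p$. It follows that $p^2(6-t)\in m\Z$.

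The form $\Tr(\beta^\dagger\beta)$ is positive definite (\cite{Mu}, \S21),
and its value at $\beta=1\pm\gamma$ is $12\pm2t$. So
$0\le p^2(6-t)\le12p^2<m$. This forces $t=6$, and then $1-\gamma=0$.
\end{proof}

\begin{se}
\emph{Proof of Theorem~\ref{C}.}
Let $\Gamma=\Gamma_g$, and let
$\pi\colon\N^{red}\to\Gamma\backslash\N^{red}$ be the projection. For a
closed point $x$, let $U_x$ be the open complement of the components that do
not contain $x$. Suppose that $U_x$ meets $\gamma U_x$. A common point lies
on $\gamma Z$ for some component $Z$ through $x$, and then $\gamma Z$
contains $x$ as well. So $\gamma=1$ by Lemma~\ref{far}. Hence $\pi$ is an
open immersion on $U_x$. All local statements of Theorem~\ref{B} now carry
over to $\M^{ss}$.

By Lemma~\ref{far}, $\pi$ is injective on each component $Z$. As $Z$ is
projective and $\pi$ is a local isomorphism, $\pi|_Z$ is a closed immersion.
So the components $\pi(Z)$ are isomorphic to $\C$ and carry $p^3+1$
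superspecial points. The $p+1$ components through a superspecial point have
distinct images, again by the lemma.

Suppose that two distinct components $\pi(Z)$ and $\pi(Z')$ have two common
points. Then $Z$ meets translates $\gamma_1Z'$ and $\gamma_2Z'$ in different
points, and $\gamma_1\ne\gamma_2$ by Theorem~\ref{B} d). This contradicts
Lemma~\ref{far} for the component $\gamma_1Z'$ and the element
$\gamma_2\gamma_1^{-1}$.\qed
\end{se}

\begin{se}
\emph{Proof of Corollary~\ref{D}.}
By the bases of \ref{basis}, $J^0$ is transitive on the vertex lattices of
each type. The element $p$ permutes the nonempty $\N_i$ transitively. So the
irreducible components, the superspecial points and the connected components
of $\N^{red}$ form the $J$-sets $J/K_3$, $J/K_1$ and $J/J^0\cong\Z$. Now
apply \eqref{RZ}. The resulting sets are finite because $\M^{ss}$ is of
finite type.\qed
\end{se}

\section{Complements for $\GU(1,s)$}\label{s6}

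\begin{se}
Let $s$ be arbitrary again. The vertex lattices, with chains as simplices,
form the standard lattice model of the Bruhat--Tits building of $\SU(C)$
(\cite{AN}). By Theorem~\ref{A}, two distinct subschemes $\V(\Lambda)$ and
$\V(\Lambda')$ meet if and only if the two vertices are neighbours or have a
common neighbour of smaller type than both. This is \cite{Vo}, Thm.~1. The
next proposition is \cite{Vo}, Thm.~2, and for its last steps we follow the
argument given there.
\end{se}

\begin{prop}
Let $\Lambda$ have type $l=2d+1$. The projective variety
$\V(\Lambda)\cong Y_l$ is smooth and irreducible of dimension $d$. For
$0\le c\le d$, let $Y^c$ be the locus of points $A$ for which $\Lambda(A)$
has type $2c+1$. Then $Y^c$ is locally closed of pure dimension $c$. It is
isomorphic to the Deligne--Lusztig variety of flags of type
$(d-c,1^{2c+1},d-c)$ for the finite unitary group $\mathrm{U}_l$ and the
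cycle $w_c=(d+1,\dots,d+c+1)$. Its closure is $Y^0\cup\dots\cup Y^c$, which
is the union of the $\V(\Lambda')$ with $\Lambda'\subset\Lambda$ of type
$2c+1$.
\end{prop}

\begin{proof}
The vanishing of $U^\perp\to\F^l/U$ imposes $d^2$ equations on a Grassmannian
of dimension $d(d+1)$. The space $U^\perp$ depends only on the Frobenius
twist of $U$, so it is constant to first order. The differential of the
equations is therefore the restriction map
$\Hom(U,\F^l/U)\to\Hom(U^\perp,\F^l/U)$, which is surjective. Hence $Y_l$ is
smooth of pure dimension $d$.

The vertex lattices $\Lambda'\subset\Lambda$ of type $2c+1$ correspond to the
totally isotropic subspaces $p\Lambda'^\vee/p\Lambda^\vee$ of dimension $d-c$
in $\F_{p^2}^l$. So every vertex sublattice of smaller type lies in one of
them, and $Y^0\cup\dots\cup Y^c$ is the stated finite union. In particular it
is closed.

For $U\in Y_l(k)$ put $U_j=U+\tau U+\dots+\tau^jU$, where $\tau$ raises
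coordinates to the power $p^2$. The space $U^\perp$ is a hyperplane in both
$U$ and $\tau U=U^{\perp\perp}$. So the $U_j$ grow by one dimension at each
step until they become $\tau$-stable. For $U\in Y^c$ this happens at $j=c$,
and we obtain a flag
\[
\mathcal{F}\colon\quad U_c^\perp\subset\dots\subset U_0^\perp\subset
U_0\subset\dots\subset U_c ,
\]
which we index by dimension. The Frobenius of $\mathrm{U}_l$ sends a flag
$\mathcal{F}$ to the flag $\mathcal{G}$ with
$\mathcal{G}_i=\mathcal{F}_{l-i}^\perp$. The two flags are in position $w_c$
if and only if
\[
\mathcal{G}_i=\mathcal{F}_i\ \text{ for $i\le d$ and $i=d+c+1$},\qquad
\mathcal{F}_i\ne\mathcal{G}_i\subset\mathcal{F}_{i+1}\ \text{ for $d<i\le d+c$}.
\]
Our flag satisfies these conditions. Conversely, they imply that
$U=\mathcal{F}_{d+1}$ lies in $Y_l$ and that $\mathcal{G}_i=\tau\mathcal{F}_i$
for $i>d$. Hence $\mathcal{F}_{d+1+j}=U_j$ and $U\in Y^c$. All ranks are
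constant on the reduced scheme $Y^c$, so $U\mapsto\mathcal{F}$ and
$\mathcal{F}\mapsto\mathcal{F}_{d+1}$ are mutually inverse morphisms.

The element $w_d$ is a product of simple reflections, one from each Frobenius
orbit. So $Y^d$ is irreducible by \cite{Lu}, (4.8). Its complement is a
finite union of varieties of dimension $d-1$. Thus $Y^d$ is dense and $Y_l$
is irreducible. Applying this to each $\V(\Lambda')$ of type $2c+1$ gives the
dimension and the closure of $Y^c$.
\end{proof}

\begin{thebibliography}{LTXZZ}

\bibitem[AN]{AN} P.~Abramenko, G.~Nebe, \emph{Lattice chain models for affine
buildings of classical type}, Math. Ann. 322 (2002), 537--562.

\bibitem[BW]{BW} O.~B\"ultel, T.~Wedhorn, \emph{Congruence relations for
Shimura varieties associated to some unitary groups}, J. Inst. Math. Jussieu 5
(2006), 229--261.

\bibitem[De]{De} M.~Demazure, \emph{Lectures on $p$-divisible groups},
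Lecture Notes in Math. 302, Springer, 1972.

\bibitem[dSG]{dSG} E.~de Shalit, E.~Z.~Goren, \emph{Supersingular curves on
Picard modular surfaces modulo an inert prime}, arXiv:1607.04170.

\bibitem[Ja]{Ja} R.~Jacobowitz, \emph{Hermitian forms over local fields},
Amer. J. Math. 84 (1962), 441--465.

\bibitem[Ko]{Ko} R.~Kottwitz, \emph{Points on some Shimura varieties over
finite fields}, J. Amer. Math. Soc. 5 (1992), 373--444.

\bibitem[LO]{LO} K.-Z.~Li, F.~Oort, \emph{Moduli of supersingular abelian
varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[LTXZZ]{LTXZZ} Y.~Liu, Y.~Tian, L.~Xiao, W.~Zhang, X.~Zhu, \emph{On
the Beilinson--Bloch--Kato conjecture for Rankin--Selberg motives}, Invent.
Math. 228 (2022), 107--375.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of
Frobenius}, Invent. Math. 38 (1976), 101--159.

\bibitem[LZ]{LZ} C.~Li, Y.~Zhu, \emph{Remarks on the arithmetic fundamental
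lemma}, Algebra Number Theory 11 (2017); arXiv:1705.05167.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Familles de courbes et de
vari\'et\'es ab\'eliennes sur $\mathbb{P}^1$}, Ast\'erisque 86 (1981).

\bibitem[Me]{Me} W.~Messing, \emph{The crystals associated to Barsotti--Tate
groups}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford University
Press, 1970.

\bibitem[RZ]{RZ} M.~Rapoport, Th.~Zink, \emph{Period spaces for $p$-divisible
groups}, Ann. of Math. Studies 141, Princeton University Press, 1996.

\bibitem[Vo]{Vo} I.~Vollaard, \emph{The supersingular locus of the Shimura
variety for $\GU(1,s)$}, Canad. J. Math. 62 (2010), 668--720;
arXiv:math/0509067.

\bibitem[VW]{VW} I.~Vollaard, T.~Wedhorn, \emph{The supersingular locus of
the Shimura variety of $\GU(1,n-1)$ II}, Invent. Math. 184 (2011), 591--627;
arXiv:0804.1522.

\end{thebibliography}
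\end{document}
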